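\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pw}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sm}{\lozenge(N)}
\newcommand{\elem}{\mathcal{E}(N)}
\newcommand{\face}{\mathsf{F}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.}\ }

\title{On shortest descriptions of faces of\\ the cone of supermodular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Studen\'y proved that the non-empty faces of the supermodular cone over an $n$-element set, and the inclusions between them, can be described in five equivalent combinatorial ways. We extend his theorem by a description whose length is optimal up to a constant factor. Each face is represented by one integer vector, which can be written with fewer than $6\cdot 2^n$ bits, and inclusion of faces reduces to the vanishing of one scalar product. We then count the faces. If $t_n$ is the number of extreme rays and $f_n$ the number of faces, then $2^{-n}\log_2 t_n$ converges to a limit between $2$ and $3$, and $2^{-n}\log_2 f_n$ converges to a limit between $2.54$ and $3.54$. The best earlier estimates, due to Loho, Padrol and Poullot, were $\frac14\le 2^{-n}\log_2 t_n\le\log_2 n$. Thus both of them are improved, and the order of growth of $\log t_n$ is determined. It also follows that $n$ discrete random variables have $2^{\Theta(2^n)}$ different conditional independence structures.
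\end{abstract}

\section{Introduction: motivation}\label{sec.intro}

How much information is needed to specify a face of the cone of supermodular functions over an $n$-element set $N$? The question arises in at least two areas.
\begin{itemize}
\item In the theory of \emph{conditional independence}, the faces correspond to structural semi-graphoids, a class that contains the independence structures of all discrete random vectors \cite{Stu05}.
\item In \emph{polyhedral combinatorics}, the faces correspond to normal fans of generalized permutohedra, and the extreme rays to the indecomposable ones. The problem of understanding these rays goes back to Edmonds \cite{Edm70}.
\end{itemize}
Our starting point is the main theorem of Studen\'y \cite{Stu24}. It characterizes inclusion of faces in terms of rank tests, fans of posets, core structures, independence structures and subgraphs of the permutohedral graph. These descriptions are long. The independence structure, for example, has one bit for each of the $\binom n2 2^{n-2}$ facets, and a rank test is a partition of a set with $n!$ elements.

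The length of a shortest description is governed by the number $f_n$ of non-empty faces and the number $t_n$ of extreme rays. One has $t_5=117978$ \cite{SBK00}, while $t_6$ has only been estimated \cite{CC24}. Haiman and Yao \cite{HY23} bounded $\log t_n$ from above by $O(2^n\log n)$. The best bounds known to us are those of Loho, Padrol and Poullot \cite{LPP25}:
\[
2^{2^{n-2}}\ \le\ t_n\ \le\ n^{2^n}\qquad\text{for large $n$}.
\]
They leave the order of growth of $\log t_n$ open.

We add to Studen\'y's list a description with at most $6\,(2^n-n-1)$ bits (Theorem~\ref{thm.main}), and we prove that
\[
2^{(2-o(1))\,2^n}\ \le\ t_n\ \le\ 2^{3\cdot 2^n},\qquad\qquad
(3+2\sqrt2)^{(1-o(1))\,2^n}\ \le\ f_n\ \le\ 11.58^{\,2^n}.
\]
Moreover, both $2^{-n}\log_2t_n$ and $2^{-n}\log_2f_n$ converge (Theorem~\ref{thm.count}). Hence the new description cannot be shortened by more than a constant factor, even if only extreme rays are to be described.

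Several ingredients have precedents. The representation of faces by integer vectors, called \emph{imsets}, is due to Studen\'y \cite{Stu05}. What we add is the observation that very short imsets suffice, and the count that follows from it. This count is in the spirit of Graham, Yao and Yao \cite{GYY80}, who removed an analogous logarithmic factor for the cone defined by the triangle inequalities. Our proof that $2^{-n}\log_2 t_n$ converges uses the idea of \cite{LPP25} that a suitable pair of rays yields a ray over one more variable.

The lower bounds need a different construction, which takes up most of the paper. We find a polytope with nearly $4^{2^m}$ vertices inside the space of set functions over $m$ variables. We then build supermodular functions over $n\gg m$ variables almost all of whose $2^{n-m}$ slices are freely chosen vertices of this polytope. The few remaining slices form a rigid frame, which forces all these choices to survive in an extreme ray.

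\section{Preliminaries: cubes and a polytope}\label{sec.prelim}

All basic sets are finite. The power set of $M$ is denoted by $\pw(M)$. We write $AB$ for $A\cup B$, and $a$ for $\{a\}$. The set function $\delta_A$ has value $1$ at $A$ and $0$ elsewhere. The facts from polyhedral geometry that we use are listed in Appendix~\ref{sec.app}.

\subsection{Cubes and slopes}

The \emph{cube} over $M$ is the graph with node set $\pw(M)$ and edges $e=(A,Aa)$, where $a\in M\setminus A$. Here $Aa$ is an \emph{upper neighbour} of $A$, and $A$ is a \emph{lower neighbour} of $Aa$. The sets of a given size form a \emph{layer}. A family of sets is \emph{connected} if it is non-empty and induces a connected subgraph. Non-empty up-sets, non-empty down-sets and unions of two consecutive layers are connected.

The \emph{slope} of $x\in\R^{\pw(M)}$ on the edge $e=(A,Aa)$ is $\partial_ex:=x(Aa)-x(A)$. We write $x\preceq y$ if $\partial_ex\le\partial_ey$ for all edges $e$, that is, if $y-x$ is non-decreasing. For sets of functions, $\preceq$ means that the relation holds for all pairs of their elements.

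Given $\cC\subseteq\pw(Z)$, call $T\subseteq Z$ \emph{good} for $\cC$ if $T\notin\cC$ and $T$ has both an upper and a lower neighbour in $\cC$.

\begin{lemma}\label{lem.code}
For every $0<\varepsilon<1$ there are a set $Z$ and a family $\cC\subseteq\pw(Z)$ such that both $\cC$ and $\pw(Z)\setminus\cC$ are connected, and at least $(1-\varepsilon)2^{|Z|}$ sets are good for $\cC$.
\end{lemma}

\begin{proof}
Put each subset of a set $Z'$ into a family $\cD$ independently with probability $\varepsilon/4$. The expected proportion of subsets of $Z'$ that are not good for $\cD$ is at most $\varepsilon/4+2(1-\varepsilon/8)^{|Z'|}$. So we can fix $Z'$ and $\cD$ for which this proportion is at most $\varepsilon/2$. Take $Z''$ disjoint from $Z'$ with $2^{1-|Z''|}\le\varepsilon/2$, and put $Z:=Z'\cup Z''$ and
\[
\cC:=\{T: Z''\subseteq T\}\ \cup\ \{T: T\cap Z'\in\cD,\ T\cap Z''\neq\emptyset\}.
\]
Adding elements of $Z''$ joins each member of $\cC$, within $\cC$, to the subcube $\{T:Z''\subseteq T\}$. Removing them joins each non-member, outside $\cC$, to the subcube $\pw(Z')$. Finally, $T$ is good for $\cC$ whenever $T\cap Z'$ is good for $\cD$ and $\emptyset\ne T\cap Z''\ne Z''$.
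\end{proof}

From now on $M$ has $m\ge5$ elements and $V:=\pw(M)\setminus\{\emptyset,M\}$. The family $V$ is connected. An edge with both ends in $V$ is called \emph{inner}. A pair $(A,A')$ of subsets of $M$ is \emph{skew} if $|A\setminus A'|=2$ and $|A'\setminus A|=1$. The \emph{skew graph} is the undirected graph on $V$ whose edges are the skew pairs.

\begin{lemma}\label{lem.skew}
The skew graph is connected and remains connected after the removal of any one node. In particular, each node has at least two neighbours in it.
\end{lemma}

\begin{proof}
Let $1\le j\le m-2$. It suffices to show that, after the removal of at most one node, the remaining sets of sizes $j$ and $j+1$ lie in one component.

Two $j$-sets $Cc$ and $Cc'$ have the following common neighbours in the skew graph: the sets $Cab$ with $a,b\notin Ccc'$, and the sets $(C\setminus b)cc'a$ with $b\in C$ and $a\notin Ccc'$. Their number is $\binom{m-j-1}{2}+(j-1)(m-j-1)\ge2$. The graph on $j$-sets in which such pairs $Cc,Cc'$ are adjacent is the graph of a hypersimplex, so it is $2$-connected by (P5). Hence the remaining $j$-sets lie in one component. Each $(j+1)$-set has $\binom{j+1}2(m-j-1)\ge2$ neighbours of size $j$, so the remaining $(j+1)$-sets lie in that component too.
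\end{proof}

\subsection{A polytope with many vertices}

Fix $A_0\in V$. Given integers $l_e<0<h_e$ for the inner edges $e$, consider the polytope
\[
Q:=\{\,g\in\R^V:\ g(A_0)=0\ \text{ and }\ l_e\le\partial_eg\le h_e\ \text{ for all inner edges } e\,\}.
\]
Let $t(Q)$ and $f(Q)$ be the numbers of its vertices and of its non-empty faces.

\begin{lemma}\label{lem.polytope}
The bounds $l_e,h_e$ can be chosen so that, as $m\to\infty$,
\[
t(Q)\ge4^{(1-o(1))2^m}\qquad\text{and}\qquad f(Q)\ge(3+2\sqrt2)^{(1-o(1))2^m}.
\]
\end{lemma}

Step II below is the usual lattice point count for a unimodular triangulation; compare \cite{BM85}, and see \cite{Pos09} for triangulations of root polytopes. The estimate particular to the cube is Step III.

\begin{proof}
\step{I} \emph{Choice of the bounds.} Replace each inner edge by two opposite arcs, and number the arcs $\alpha=1,\dots,K$. For an arc $\alpha$ from $A$ to $A'$ put $z_\alpha:=\delta_{A'}-\delta_A$. Let $\Omega:=\sum_\alpha2^\alpha$ and take an integer $c>2\Omega$. Define $Q$ by $g(A_0)=0$ and the inequalities $\langle z_\alpha,g\rangle\le c+2^\alpha$.

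Opposite arcs cannot be tight at the same point. Nor can the arcs tight at a point contain a cycle, even with orientations ignored. Otherwise a signed sum of the corresponding numbers $c+2^\alpha$ would vanish, whereas a signed sum of distinct powers $2^\alpha$ is non-zero and smaller than $c$ in absolute value. So the arcs tight on a non-empty face $\Phi$ form a forest $T(\Phi)$ with $\codim\Phi$ arcs, and for a vertex this forest is a spanning tree of $V$.

\step{II} \emph{A generating function.} For $x\in\Z^V$ with zero sum, let $\deg x$ be the least number of vectors $z_\alpha$, repetitions allowed, whose sum is $x$. By (P4) there is a unique face $\Phi$ such that $x=\sum_{\alpha\in T(\Phi)}k_\alpha z_\alpha$ with all $k_\alpha>0$. As $T(\Phi)$ is a forest, the $k_\alpha$ are unique and integral.

We claim that $\deg x=\sum k_\alpha$. Take a vertex $g$ of $\Phi$, and take $\hat g\in\Z^V$ with $\langle z_\alpha,\hat g\rangle=1$ for all arcs of the spanning tree tight at $g$. For an arbitrary arc $\alpha$, summation along the tree path between its ends gives $|\langle z_\alpha,g\rangle-c\langle z_\alpha,\hat g\rangle|\le\Omega$. Thus $c\langle z_\alpha,\hat g\rangle\le c+2\Omega<2c$, so $\langle z_\alpha,\hat g\rangle\le1$. Therefore $\deg x\ge\langle x,\hat g\rangle=\sum k_\alpha$, and the reverse inequality is trivial.

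Consequently, for $0<\theta<1$,
\[
G(\theta):=\sum_x\theta^{\deg x}=\sum_\Phi\Big(\frac\theta{1-\theta}\Big)^{\codim\Phi}.
\]
Each $T(\Phi)$ is a subset of the spanning tree of some vertex, and this tree has fewer than $2^m$ arcs. We conclude that
\begin{equation}\label{eq.G}
f(Q)=G(1/2)\qquad\text{and}\qquad t(Q)\ge(1-\theta)^{2^m}G(\theta).
\end{equation}

\step{III} \emph{A lower bound for $G$.} Fix $0<q<1$. Let $\xi\in\Z^{\pw(M)}$ have independent coordinates, each equal to $j$ with probability $\frac{1-q}{1+q}\,q^{|j|}$. Write $\xi^+$ and $\xi^-$ for its positive and negative parts. Let $\mu$ and $\sigma^2$ be the mean and the variance of one coordinate of $\xi^+$; they are the same for $\xi^-$.

For each ordered pair $A,A'$ of neighbours in the cube, send the amount $\xi^-(A)\,\xi^+(A')/(m\mu)$ from $A$ to $A'$. The expected total amount is $\mu2^m=\frac12\mathbb E\|\xi\|_1$. The amount leaving $A$ is $\xi^-(A)/\mu$ times the average of $\xi^+$ over the $m$ neighbours of $A$. By independence and the Cauchy--Schwarz inequality, its expected absolute deviation from $\xi^-(A)$ is at most $\sigma/\sqrt m$. The same holds for the amount entering $A$ and $\xi^+(A)$.

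Cancel everything sent from or to $\emptyset$ and $M$. Then decrease the amounts until each $A$ sends at most $\xi^-(A)$ and receives at most $\xi^+(A)$. The expected loss is at most $4\mu+2\sigma2^m/\sqrt m$. The result is a feasible solution of a bipartite transportation problem with integer capacities. By (P6), there is an integer solution $(k_\alpha)$ whose total $k$ is at least as large. Put $x:=\sum k_\alpha z_\alpha$, extended by zero to $\emptyset$ and $M$. No node both sends and receives, so
\[
2\deg x\le2k\le\|\xi\|_1\qquad\text{and}\qquad\|\xi-x\|_1=\|\xi\|_1-2k .
\]
Hence $\mathbb E\|\xi-x\|_1\le8\mu+4\sigma2^m/\sqrt m$. By Markov's inequality there is an integer $R=o(2^m)$ such that $\|\xi-x\|_1\le R$ with probability at least $\frac12$.

A given $x$ is within distance $R$ of at most $2^R\binom{2^m+R}{R}=2^{o(2^m)}$ integer vectors. Each value of $\xi$ that yields $x$ has probability at most $(\frac{1-q}{1+q})^{2^m}q^{2\deg x}$. Summing over $x$ gives
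\[
G(q^2)\ \ge\ \Big(\frac{1+q}{1-q}\Big)^{2^m}2^{-o(2^m)} .
\]
For $q=2^{-1/2}$, this and \eqref{eq.G} give the bound on $f(Q)$. They also give $t(Q)\ge(1+q)^{2\cdot2^m}2^{-o(2^m)}$ for every fixed $q<1$, which is the bound on $t(Q)$.
\end{proof}

\section{Supermodularity and conditional independence}\label{sec.supermod}

Let $n:=|N|\ge2$ and $d:=2^n-n-1$. We use the terminology of \cite{Stu24}. A \emph{game} is a function $w\in\R^{\pw(N)}$ with $w(\emptyset)=0$. The set $\elem$ consists of the \emph{elementary triplets} $\tau=(a,b|C)$, where $a,b\in N$ are distinct and $C\subseteq N\setminus ab$. The corresponding \emph{elementary imset} is
\[
u_\tau:=\delta_{abC}+\delta_C-\delta_{aC}-\delta_{bC}.
\]
The cone $\sm$ of \emph{supermodular games} consists of the games with $\langle w,u_\tau\rangle\ge0$ for all $\tau\in\elem$. Its linearity space is the space of modular games, and the elementary imsets span a space of dimension $d$. The \emph{independence structure} of $w\in\sm$ is $\In(w):=\{\tau:\langle w,u_\tau\rangle=0\}$. By (P1), the face generated by $w$ is
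\[
\face(w)=\{\,w'\in\sm:\ \In(w)\subseteq\In(w')\,\}.
\]
A game $w$ is \emph{extreme} if $\face(w)$ has codimension $d-1$. In that case $\face(w)$ consists of the sums of non-negative multiples of $w$ and modular games, and we call it an \emph{extreme ray}. We write $t_n$ for the number of extreme rays of $\sm$ and $f_n$ for the number of its non-empty faces.

\subsection{Short imsets}\label{ssec.imsets}

Let $\Lambda$ be the set of vectors in $\Z^{\pw(N)}$ that are orthogonal to all modular set functions, including the constants. It contains the elementary imsets. A vector $u\in\Lambda$ is determined by its $d$ values at sets with at least two elements. Put $\|u\|:=\sum_{|S|\ge2}|u(S)|$. Then $\|u_\tau\|\le4$, and
\begin{equation}\label{eq.gen}
\sum_{u\in\Lambda}q^{\|u\|}\ \le\ \Big(\sum_{j\in\Z}q^{|j|}\Big)^d=\Big(\frac{1+q}{1-q}\Big)^d\qquad\text{for }0<q<1 .
\end{equation}

Fix a total order on $\elem$. For $r\in\sm$, scan $\In(r)$ in this order, and keep a triplet if its imset is linearly independent of the imsets kept so far. Denote the resulting set by $\Ba(r)$. It has $\codim\face(r)\le d$ elements. The \emph{short imset} of $r$ is
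\[
\iota(r):=\sum_{\tau\in\Ba(r)}u_\tau .
\]
Both $\Ba(r)$ and $\iota(r)$ depend only on $\face(r)$.

\begin{lemma}\label{lem.basis}
Let $r\in\sm$ and $u=\sum_{\tau\in\Ba(r)}k_\tau u_\tau$ with all $k_\tau>0$. Then $\face(r)=\{w\in\sm:\langle w,u\rangle=0\}$. In particular, $u$ determines the face $\face(r)$ and the coefficients $k_\tau$.
\end{lemma}

\begin{proof}
For $w\in\sm$ all the terms $k_\tau\langle w,u_\tau\rangle$ are non-negative. So $\langle w,u\rangle=0$ iff $\Ba(r)\subseteq\In(w)$. This is equivalent to $\In(r)\subseteq\In(w)$, because the imsets of $\Ba(r)$ span those of $\In(r)$. The coefficients are determined by linear independence.
\end{proof}

\subsection{Games assembled from slices}\label{ssec.slices}

Let $N$ be the disjoint union of $M$ and $L$. The \emph{slice} of a game $w$ at $B\subseteq L$ is the function $w_B\in\R^{\pw(M)}$ given by $w_B(A):=w(AB)$. A family $(s_B)_{B\subseteq L}$ of functions in $\R^{\pw(M)}$ is \emph{monotone} if $s_B\preceq s_{Bb}$ for all $B$ and $b\in L\setminus B$. A family $(s'_B)$ is a \emph{deformation} of $(s_B)$ if
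\[
\partial_es_B=\partial_es_{Bb}\quad\Longrightarrow\quad\partial_es'_B=\partial_es'_{Bb}
\]
for all such $B,b$ and all edges $e$ of the cube over $M$.

\begin{lemma}\label{lem.slices}
For each monotone family $(s_B)$ there is $w\in\sm$ such that $\partial_e(w_{B'}-w_B)=\partial_e(s_{B'}-s_B)$ for all $e,B,B'$. For $e=(A,Aa)$ and $b\in L\setminus B$, one has $(a,b|AB)\in\In(w)$ iff $\partial_es_B=\partial_es_{Bb}$. The slices of every $w'\in\face(w)$ form a deformation of $(s_B)$.
\end{lemma}

\begin{proof}
Put $w(AB):=s_B(A)-s_\emptyset(\emptyset)+K\binom{|A|}2+K\binom{|B|}2$. For large $K$, the inequalities for triplets with $a,b\in M$ or $a,b\in L$ hold strictly. For $a\in M$ and $b\in L$, every game $w'$ satisfies $\langle w',u_{(a,b|AB)}\rangle=\partial_ew'_{Bb}-\partial_ew'_B$, and for $w'=w$ this equals $\partial_es_{Bb}-\partial_es_B\ge0$. All the claims follow.
\end{proof}

\subsection{A family with many free slices}\label{ssec.family}

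Fix $M$ and a polytope $Q$ as in Section~\ref{sec.prelim}. Extend each $g\in Q$ by $g(\emptyset):=g(M):=0$. Choose an integer $W$ that bounds all the numbers $|l_e|$, $h_e$ and $|g(A)|$ for $g\in Q$. For the edges that are not inner, put $l_e:=-W$ and $h_e:=W$. Then $l_e\le\partial_eg\le h_e$ holds for all edges and all $g\in Q$. Define $\Gamma:=12W$, $\omega(A):=\Gamma\,|A|$, and
\[
X:=\{\,x\in\Z^{\pw(M)}:\ x(\emptyset)=0\ \text{ and }\ h_e\le\partial_ex\le\Gamma+l_e\ \text{ for all edges }e\,\}.
\]
This is a finite set containing $\omega/2$. For $k\in\Z$, the elements of $X_k:=X+k\omega$ are called \emph{anchors of rank $k$}. Their slopes lie strictly between $k\Gamma$ and $(k+1)\Gamma$, and
\begin{equation}\label{eq.chain}
Q+k\omega\ \preceq\ X_k\ \preceq\ Q+(k+1)\omega .
\end{equation}

A \emph{type} is an element $i=(x,p)$ of $I:=X\times\{0,1\}$, and $p$ is its \emph{parity}. For $k\in\Z$ put $y_i(k):=x+k'\omega$, where $k'\in\{k-1,k\}$ has parity $p$. Thus the anchor $x+k\omega$ equals both $y_i(k)$ and $y_i(k+1)$ for $i=(x,k\bmod2)$. We call this $i$ the type of the anchor.

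Now fix $0<\varepsilon<1$. Take disjoint copies $(Z_i,\cC_i)$, $i\in I$, of the pair from Lemma~\ref{lem.code}, and let $Z^*$ be the union of the $Z_i$. Let $L$ be the disjoint union of $Z^*$ and a set $Y$ with $|Y|\ge|Z^*|+2^m+8$. Put $k_0:=|Z^*|$ and $k_1:=|Y|-1$. Choose a map $\pi:\pw(Y)\to\pw(M)$ whose restriction to each of the layers $1,\dots,|Y|-1$ is surjective. For $B\subseteq L$ put
\[
J(B):=\{\,i\in I:\ B\cap Z_i\in\cC_i\,\}.
\]
Call $B$ \emph{free} if $k_0+4\le|B|\le k_1-3$ and $B\cap Z_i$ is good for $\cC_i$ for every $i$. Then $J(B)=\emptyset$.

Choose an arbitrary point $g_B\in Q$ for each free $B$. Define $s_B$ as follows, where $k:=|B|$.
\begin{itemize}
\item[(S1)] If $B$ is free, then $s_B:=g_B+k\omega$.
\item[(S2)] If $J(B)=\{i\}$, then $s_B:=y_i(k)$.
\item[(S3)] If $J(B)$ consists of two types of opposite parities, name them $i,j$ so that $y:=y_i(k)\in X_{k-1}$ and $y':=y_j(k)\in X_k$. With $\zeta:=y'-y$ and $A:=\pi(B\cap Y)$, put $s_B:=y+\min\{\zeta,\zeta(A)\}$, the minimum being taken pointwise.
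\item[(S4)] In all other cases, $s_B:=k\omega$.
\end{itemize}
Only the slices in (S1) depend on the choice of the points $g_B$.

\begin{lemma}\label{lem.monotone}
The family $(s_B)$ is monotone. Moreover, let $B$ be free with $|B|=k$, and let $e$ be an inner edge. Then $B$ has an upper neighbour $B^+$ and a lower neighbour $B^-$, both falling under {\rm(S2)}, such that
\[
s_{B^+}\in X_k,\quad\partial_es_{B^+}=k\Gamma+h_e,\qquad s_{B^-}\in X_{k-1},\quad\partial_es_{B^-}=k\Gamma+l_e .
\]
\end{lemma}

\begin{proof}
In (S3) the function $\zeta$ is non-decreasing by \eqref{eq.chain}. So are $\min\{\zeta,\zeta(A)\}$ and $\zeta-\min\{\zeta,\zeta(A)\}$, whence $y\preceq s_B\preceq y'$. Since $0\in Q$, it follows from \eqref{eq.chain} that in all four cases
\[
Q+(k-1)\omega\ \preceq\ s_B\ \preceq\ Q+(k+1)\omega .
\]
Let $B'$ be an upper neighbour of $B$, with $|B|=k$. If $B$ or $B'$ falls under (S1) or (S4), the last display, applied to the other set, gives $s_B\preceq s_{B'}$.

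Otherwise note that one of $J(B)$, $J(B')$ contains the other. So their union has at most one type of each parity. If it has a type $j$ of the same parity as $k$, then $s_B\preceq y_j(k)=y_j(k+1)\preceq s_{B'}$. Indeed, $y_j(k)\in X_k$, while a type of the other parity has its value in $X_{k-1}$ at $k$ and in $X_{k+1}$ at $k+1$. If there is no such $j$, then $s_B\in X_{k-1}$ and $s_{B'}\in X_{k+1}$. This proves monotonicity.

For the second claim, let $e=(A,A')$ and consider $x=\omega/2+p\,\delta_A-p'\delta_{A'}$ with integers $p,p'\in[-3W,3W]$. Its slope on $e$ can be any integer in $[0,\Gamma]$, and all its other slopes lie in $[3W,9W]$. So there are $x^+,x^-\in X$ with $\partial_ex^+=h_e$ and $\partial_ex^-=\Gamma+l_e$. A free set has, for every type $i$, an upper and a lower neighbour with $J=\{i\}$. Take $B^+$ for the type of $x^++k\omega$, and $B^-$ for the type of $x^-+(k-1)\omega$.
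\end{proof}

\subsection{Rigidity of the family}\label{ssec.rigid}

The next lemma says that, on the slices which matter, a deformation can only dilate and translate.

\begin{lemma}\label{lem.rigid}
Let $(s'_B)$ be a deformation of the family $(s_B)$ from Section~\ref{ssec.family}. Then there are $\lambda\in\R$ and $\psi\in\R^V$ such that $s'_B-\lambda s_B-\psi$ is constant on $V$ in each of the following cases:
\begin{itemize}
\item[(a)] $B$ falls under {\rm(S2)} and the rank of $s_B$ lies in $[k_0+3,\,k_1-3]$;
\item[(b)] $B$ is free and $g_B$ is a vertex of $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
\step{I} \emph{All copies of an anchor are deformed alike.} Let $y$ be an anchor of type $i$ and rank $k\in[k_0,k_1]$. Under (S2) it is assigned to the sets $B$ with $J(B)=\{i\}$ and $|B|\in\{k,k+1\}$. We show that these sets form a connected family.

The sets $T\subseteq Z^*$ with $J(T)=\{i\}$ form a connected family, namely the product of $\cC_i$ and the complements of the other $\cC_j$. For a fixed $T=B\cap Z^*$, the part $B\cap Y$ ranges over two consecutive layers of the cube over $Y$, because $0\le k-|T|\le|Y|-1$. If $T'$ is an upper neighbour of $T$ and $B_Y\subseteq Y$ has $k-|T|$ elements, then $TB_Y$ and $T'B_Y$ are neighbours of sizes $k$ and $k+1$. This proves connectedness.

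By the definition of a deformation, the functions $s'_B$ for all these $B$ have the same slopes. We denote any one of them by $\varphi(y)$. It is well defined up to an additive constant.

\step{II} \emph{Equal values of differences are preserved.} Let $y\in X_{k-1}$ and $y'\in X_k$, where $k_0<k\le k_1$, and put $\zeta:=y'-y$. We claim that
\begin{equation}\label{eq.ties}
\zeta(A)=\zeta(A')\quad\Longrightarrow\quad\big(\varphi(y')-\varphi(y)\big)(A)=\big(\varphi(y')-\varphi(y)\big)(A') .
\end{equation}
Let $i$ and $j$ be the types of $y$ and $y'$. Good sets exist. So we can choose $T\subseteq Z^*$ with $J(T)=\{i,j\}$ such that $T\cap Z_j$ has a lower neighbour outside $\cC_j$, and $T\cap Z_i$ has an upper neighbour outside $\cC_i$. As $1\le k-|T|\le|Y|-1$, there is $B_Y\subseteq Y$ of size $k-|T|$ with $\pi(B_Y)=A$. The set $B:=TB_Y$ falls under (S3). It has a lower neighbour with slice $y$ and an upper neighbour with slice $y'$, both under (S2).

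The difference $s_B-y$ is constant on the up-set $\{\zeta\ge\zeta(A)\}$, which is connected. Hence $s'_B-\varphi(y)$ is constant there too. Likewise, $y'-s_B$ vanishes on the down-set $\{\zeta\le\zeta(A)\}$, so $\varphi(y')-s'_B$ is constant there. Both families contain $A$ and $A'$, and \eqref{eq.ties} follows by addition.

\step{III} \emph{One function for each skew pair.} Fix a skew pair $(A,A')$ and put $D(y):=y(A)-y(A')$. By passing through $A\cap A'$, we see that $D(y)$ is a sum of two slopes minus a third. So
\begin{equation}\label{eq.range}
(k-1)\Gamma<D(y)<(k+2)\Gamma\qquad\text{for }y\in X_k .
\end{equation}
Call an anchor of rank $k$ \emph{central} if it is modular and its values at singletons lie in $[k\Gamma+2W,\,(k+1)\Gamma-2W]$. These values can be arbitrary integers from that interval. So on the central anchors of rank $k$, the function $D$ takes all integer values in $[(k-\frac12)\Gamma,\,(k+\frac32)\Gamma]$.

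Let $\ell$ be an integer with $j:=\lfloor\ell/\Gamma\rfloor\in[k_0+1,k_1-1]$. By \eqref{eq.range}, the anchors with $D(y)=\ell$ have rank $j-1$, $j$ or $j+1$. By the previous paragraph, rank $j$ occurs, and so does at least one of the ranks $j\pm1$. By \eqref{eq.ties}, any two such anchors of consecutive ranks have the same value of $D(\varphi(y))$. Hence all of them have the same value, which we denote by $\chi_{AA'}(\ell)$. In view of \eqref{eq.range}, we have
\begin{equation}\label{eq.chi}
\varphi(y)(A)-\varphi(y)(A')=\chi_{AA'}\big(y(A)-y(A')\big)
\end{equation}
for all skew pairs and all anchors $y$ of rank in $[k_0+2,k_1-2]$.

\step{IV} \emph{These functions are affine with a common slope.} Suppose that $A\in V$ and that $y$ and $y+\delta_A$ are anchors of rank in $[k_0+2,k_1-2]$. By \eqref{eq.chi} and Lemma~\ref{lem.skew}, the function $\varphi(y+\delta_A)-\varphi(y)$ is constant on $V\setminus\{A\}$. Let $\nu_A(y)$ be its value at $A$ minus this constant. By \eqref{eq.chi} again, for any neighbour $A''$ of $A$ in the skew graph, $\nu_A(y)$ depends on $y$ only through $y(A)-y(A'')$.

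Now let $(A,A')$ be skew and let $\ell$ be an integer with $(k_0+2)\Gamma\le\ell<(k_1-1)\Gamma$. Take a central anchor $y$ of rank $\lfloor\ell/\Gamma\rfloor$ with $y(A)-y(A')=\ell$. The functions $y+\delta_A$, $y+\delta_{A'}$ and $y+\delta_A+\delta_{A'}$ are anchors of the same rank. With $\chi:=\chi_{AA'}$, we get
\[
\nu_A(y)=\chi(\ell+1)-\chi(\ell),\qquad\nu_A(y+\delta_{A'})=\chi(\ell)-\chi(\ell-1)=\nu_{A'}(y).
\]
Since $A$ has a neighbour $A''\ne A'$ in the skew graph, $\nu_A(y)=\nu_A(y+\delta_{A'})$. So the second differences of $\chi$ vanish, and $\chi$ is affine on the integers in $[(k_0+2)\Gamma,(k_1-1)\Gamma]$.

Fix one central anchor $y$ of rank $k_0+3$. The slope of $\chi_{AA'}$ equals both $\nu_A(y)$ and $\nu_{A'}(y)$. As the skew graph is connected, all these slopes equal one number $\lambda$.

\step{V} \emph{Conclusion.} Let $y$ have rank in $[k_0+3,k_1-3]$. By \eqref{eq.range}, \eqref{eq.chi} and Step IV, the difference of the values of $\varphi(y)-\lambda y$ on a skew pair does not depend on $y$. By Lemma~\ref{lem.skew}, the restriction of $\varphi(y)-\lambda y$ to $V$ is a fixed function $\psi$ plus a constant. This proves (a).

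For (b), let $e$ be an inner edge with $\partial_eg_B=h_e$. The neighbour $B^+$ from Lemma~\ref{lem.monotone} is covered by (a) and satisfies $\partial_es_{B^+}=\partial_es_B$. Hence
\[
\partial_es'_B=\partial_es'_{B^+}=\lambda\,\partial_es_B+\partial_e\psi .
\]
If $\partial_eg_B=l_e$, the same conclusion follows with $B^-$. Since $g_B$ is a vertex of $Q$, the edges of these two kinds connect all of $V$. Thus $s'_B-\lambda s_B-\psi$ is constant on $V$.
\end{proof}

\begin{corol}\label{cor.lower}
For every $m\ge5$ and every polytope $Q$ as in Section~\ref{sec.prelim},
\[
\liminf_{n\to\infty}\frac{\log_2t_n}{2^n}\ge\frac{\log_2t(Q)}{2^m}\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{\log_2f_n}{2^n}\ge\frac{\log_2f(Q)}{2^m}.
\]
\end{corol}

\begin{proof}
Fix $\varepsilon$ and carry out the construction with $n=m+|Z^*|+|Y|$, letting $|Y|\to\infty$. The number $E$ of free sets is at least $(1-|I|\varepsilon-o(1))\,2^{n-m}$, and $|I|$ does not depend on $\varepsilon$. So it suffices to prove $f_n\ge f(Q)^E$ and $t_n\ge t(Q)^E$. For a given choice of the points $g_B$, let $w$ be the game provided by Lemma~\ref{lem.slices}.

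By Lemmas~\ref{lem.slices} and~\ref{lem.monotone}, $\In(w)$ tells us, for each free $B$ and each inner edge $e$, whether $\partial_eg_B=h_e$ and whether $\partial_eg_B=l_e$. So it determines the face of $Q$ generated by each $g_B$. This gives $f_n\ge f(Q)^E$.

Now let all the $g_B$ be vertices. Fix an inner edge $e_0$ and two sets $B_0,B_1$ under (S2) whose slices have ranks $k_0+3$ and $k_0+4$. The linear functional
\[
\lambda(w'):=\frac{\partial_{e_0}(w'_{B_1}-w'_{B_0})}{\partial_{e_0}(s_{B_1}-s_{B_0})}
\]
has a positive denominator and does not depend on the choice of the $g_B$. It vanishes on modular games, and $\lambda(w)=1$. By (P2), there is an extreme game $w'\in\face(w)$ with $\lambda(w')>0$. Its slices form a deformation of $(s_B)$, and the number $\lambda$ in Lemma~\ref{lem.rigid} must be $\lambda(w')$. Therefore
\[
\partial_es_B=\partial_es_{B_0}+\frac{\partial_e(w'_B-w'_{B_0})}{\lambda(w')}
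\]
for all free $B$ and all inner edges $e$. The right-hand side does not change when $w'$ is multiplied by a positive number or shifted by a modular game. So the ray of $w'$ determines all the $g_B$, which gives $t_n\ge t(Q)^E$.
\end{proof}

\subsection{Adding one variable}

The last lemma is needed only for the existence of the limits. Step II of its proof is a version, for set functions, of the combination of pairs of rays in \cite{LPP25}.

\begin{lemma}\label{lem.limit}
The sequence $2^{-n}\log_2f_n$ is non-decreasing, and
\[
\liminf_{n\to\infty}2^{-n}\log_2t_n=\limsup_{n\to\infty}2^{-n}\log_2t_n .
\]
\end{lemma}

\begin{proof}
Let $z\notin N$. For $b\in N$ and $S\subseteq N\setminus b$, write $\partial_bw(S):=w(Sb)-w(S)$.

\step{I} \emph{Faces.} Given $w_0,w_1\in\sm$, put $w(S):=w_0(S)$ and $w(Sz):=w_1(S)+K|S|$ for $S\subseteq N$. For large $K$ this is a supermodular game over $Nz$, and $\In(w)$ determines both $\In(w_0)$ and $\In(w_1)$. Thus $f_{n+1}\ge f_n^2$.

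\step{II} \emph{Rays.} Fix $a\in M\subseteq N$ and $\cU\subseteq\pw(M\setminus a)$. Call an extreme game $w$ over $N$ \emph{separated} if $\partial_aw$ attains its maximum only at sets $S$ with $S\cap M\in\cU$, and its minimum only at sets $S$ with $S\cap M\notin\cU$. This is a property of the ray of $w$. We show that the number of separated rays over $Nz$ is at least the square of their number over $N$.

Let $w_0,w_1$ be separated, possibly equal. Consider the games over $Nz$ of the form
\[
w(S)=\lambda_0w_0(S)+\mu_0(S),\qquad w(Sz)=\lambda_1w_1(S)+\mu_1(S),
\]
where $\lambda_0,\lambda_1\ge0$ and $\mu_0,\mu_1$ are modular. The numbers $\lambda_0$, $\lambda_1$ and $\beta_b:=\partial_b\mu_1-\partial_b\mu_0$ depend linearly on $w$. Such a game is supermodular iff
\[
\beta_b\ \ge\ \gamma_b(\lambda_0,\lambda_1):=\max_{S}\big(\lambda_0\,\partial_bw_0(S)-\lambda_1\,\partial_bw_1(S)\big)\qquad\text{for all }b\in N .
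\]
Take such a game $w^*$ with $\lambda_0=\lambda_1=1$ and $\beta_b=\gamma_b(1,1)$ for all $b$. Since $w_0$ and $w_1$ are extreme, every game in $\face(w^*)$ has the above form. By (P2), write $w^*$ as the sum of a modular game and extreme games from $\face(w^*)$. If each summand had $\lambda_0\lambda_1=0$, then adding the inequalities for $b=a$ would give
\[
\gamma_a(1,1)\ \ge\ \gamma_a(1,0)+\gamma_a(0,1)=\max\partial_aw_0-\min\partial_aw_1 .
\]
This is impossible, because that maximum and that minimum are not attained at a common set. So some extreme summand has $\lambda_0,\lambda_1>0$. It is separated, and its ray determines the rays of $w_0$ and $w_1$.

\step{III} \emph{Iteration.} For an extreme game $w$ over $M$, some function $\partial_aw$ is non-constant. The sets at which it is maximal form an up-set $\cU$, and $w$ is separated for this $a$ and $\cU$. By Hansel's theorem \cite{Han66}, the cube over a $j$-element set has at most $3^{\binom{j}{\lfloor j/2\rfloor}}$ up-sets. So there are only $2^{o(2^m)}$ possible pairs $(a,\cU)$, and one of them serves for $t_m2^{-o(2^m)}$ rays. Iterating Step II gives $2^{-n}\log_2t_n\ge2^{-m}\log_2t_m-o(1)$ for all $n\ge m$, where the error term depends only on $m$ and tends to zero. The claim follows.
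\end{proof}

\section{Main result}\label{sec.main}

\subsection{Inclusion of faces in terms of short imsets}

Let $w,r\in\sm$. The main theorem of \cite[Section 4.1]{Stu24} states that $\face(w)\subseteq\face(r)$ is equivalent to $\In(r)\subseteq\In(w)$ and to each of seven further conditions. These include the refinement of normal fans of the cores, of rank tests and of core structures, and the corresponding comparisons of fans of posets and of permutohedral subgraphs. The following theorem extends that list.

\begin{thm}\label{thm.main}
For $w,r\in\sm$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\face(w)\subseteq\face(r)$;
\item[(ii)] $\Ba(r)\subseteq\In(w)$;
\item[(iii)] $\langle w,\iota(r)\rangle=0$;
\item[(iv)] for some $k>0$, the vector $k\,\iota(w)-\iota(r)$ is a conic combination of elementary imsets.
\end{itemize}
In particular, $\iota(r)$ characterizes the face $\face(r)$. It satisfies $\|\iota(r)\|\le4d$ and can be written with at most $6d=6\,(2^n-n-1)$ bits. Each of $\iota(r)$ and $\In(r)$ can be computed from the other in time polynomial in $2^n$.
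\end{thm}

Condition (iv) is the independence implication of \cite{Stu05}, applied to short imsets. It compares two faces by means of their codes alone.

\begin{proof}
Condition (i) says that $w\in\face(r)$. So (i), (ii) and (iii) are equivalent by Lemma~\ref{lem.basis} and its proof.

Assume (i), and let $v$ be an extreme game. If $\langle v,\iota(w)\rangle=0$, then $v\in\face(w)\subseteq\face(r)$, so $\langle v,\iota(r)\rangle=0$. Otherwise $\langle v,\iota(w)\rangle>0$. There are finitely many extreme rays. Hence, for large $k$, the vector $k\,\iota(w)-\iota(r)\in\Lambda$ has a non-negative scalar product with every extreme game, and by (P2) with every supermodular function. Now (P3) gives (iv). Conversely, (iv) gives $0\le\langle w,k\,\iota(w)-\iota(r)\rangle=-\langle w,\iota(r)\rangle\le0$, which is (iii).

The bound $\|\iota(r)\|\le4d$ holds because $|\Ba(r)|\le d$. To encode $u=\iota(r)$, go through the $d$ sets $S$ with $|S|\ge2$ in a fixed order. For each of them write a sign bit, then $|u(S)|$ ones, then a zero. This takes $2d+\|u\|\le6d$ bits.

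Gaussian elimination computes $\iota(r)$ from $\In(r)$. In the other direction, Lemma~\ref{lem.basis} shows that $\tau\notin\In(r)$ iff some $v\in\sm$ satisfies $\langle v,\iota(r)\rangle=0$ and $\langle v,u_\tau\rangle=1$. This is a linear program of size polynomial in $2^n$.
\end{proof}

\subsection{The numbers of faces and of extreme rays}

Put $\kappa:=(2^{1/4}+1)/(2^{1/4}-1)=11.570\ldots$

\begin{thm}\label{thm.count}
For every $n\ge2$ one has $t_n\le2^{3d-2}$ and $f_n\le\kappa^d$, where $d=2^n-n-1$. The following limits exist and satisfy
\[
2\ \le\ \lim_{n\to\infty}\frac{\log_2t_n}{2^n}\ \le\ 3,\qquad\quad
\log_2(3+2\sqrt2)\ \le\ \lim_{n\to\infty}\frac{\log_2f_n}{2^n}\ \le\ \log_2\kappa .
\]
\end{thm}

Numerically, the last two bounds are $2.543\ldots$ and $3.532\ldots$

\begin{proof}
\step{I} \emph{Upper bound for faces.} For each non-empty face $\face(r)$, consider the vectors $u=\sum_{\tau\in\Ba(r)}k_\tau u_\tau$ with integers $k_\tau\ge1$. By Lemma~\ref{lem.basis} these are pairwise distinct elements of $\Lambda$, also for different faces. Since $\|u\|\le4\sum k_\tau$, inequality \eqref{eq.gen} gives
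\[
\sum_{\face}\Big(\frac{q^4}{1-q^4}\Big)^{\codim\face}\ \le\ \Big(\frac{1+q}{1-q}\Big)^d .
\]
For $q=2^{-1/4}$ this reads $f_n\le\kappa^d$.

\step{II} \emph{Upper bound for rays.} Let $u_0:=\delta_N-\sum_{a\in N}\delta_a+(n-1)\delta_\emptyset$. Then $u_0\in\Lambda$ and $\|u_0\|=1$. Every non-modular $w\in\sm$ satisfies $\langle w,u_0\rangle>0$. Indeed, after subtracting a modular game we may assume that $w$ vanishes at singletons. Then $w$ is non-decreasing and non-zero, so $\langle w,u_0\rangle=w(N)>0$.

For each extreme ray $\face(r)$, consider the vectors $u=k\,u_0+\sum_{\tau\in\Ba(r)}k_\tau u_\tau$ with integers $k\ge0$ and $k_\tau\ge1$. The minimum of $\langle w,u\rangle/\langle w,u_0\rangle$ over the non-modular $w\in\sm$ equals $k$, and is attained at $w=r$. So $u$ determines $k$ and then, by Lemma~\ref{lem.basis}, the ray and all the $k_\tau$. As $|\Ba(r)|=d-1$, inequality \eqref{eq.gen} gives
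\[
t_n\cdot\frac1{1-q}\cdot\Big(\frac{q^4}{1-q^4}\Big)^{d-1}\ \le\ \Big(\frac{1+q}{1-q}\Big)^d .
\]
Letting $q\to1$ yields $t_n\le2^d\,4^{d-1}=2^{3d-2}$.

\step{III} \emph{Limits and lower bounds.} Both sequences are bounded by Steps I and II, so they converge by Lemma~\ref{lem.limit}. For the lower bounds, apply Corollary~\ref{cor.lower} to the polytopes of Lemma~\ref{lem.polytope} and let $m\to\infty$.
\end{proof}

\begin{corol}\label{cor.optimal}
Every injective encoding of the non-empty faces of $\sm$ by binary words uses a word of length at least $2.54\cdot2^n$, for large $n$. Every injective encoding of the extreme rays uses a word of length at least $(2-o(1))\,2^n$. Hence the length $6d$ in Theorem~\ref{thm.main} is optimal up to a constant factor in both cases.
\end{corol}

\begin{proof}
There are fewer than $2^{\ell+1}$ binary words of length at most $\ell$. Now apply Theorem~\ref{thm.count}.
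\end{proof}

\subsection{Probabilistic independence structures}

Let $\xi=(\xi_a)_{a\in N}$ be a random vector with finitely many values, and let $H_\xi(S)$ be the entropy of $(\xi_a)_{a\in S}$. Then $-H_\xi\in\sm$. The set $\In(-H_\xi)$ consists of the elementary conditional independence statements valid for $\xi$, and these determine all the others \cite{Stu05}. Let $p_n$ be the number of structures that arise in this way.

\begin{corol}\label{cor.CI}
For $n\ge2$ one has $2^{2^{n-2}}\le p_n\le\kappa^d$. The sequence $2^{-n}\log_2p_n$ is non-decreasing and converges.
\end{corol}

The known value $p_4=18478$ \cite{Sim06} then shows that the limit exceeds $0.88$.

\begin{proof}
We have $p_n\le f_n$ and $p_2=2$. So it suffices to prove $p_{n+1}\ge p_n^2$, which we do with a one-time pad. Let $\xi$ and $\eta$ be independent random vectors over $N$, with all $\eta_a$ taking values in the cyclic group $\Z_k$. Let $\rho$ be uniform on $\Z_k^N$ and independent of $(\xi,\eta)$. Define a random vector $\vartheta$ over $Nz$ by $\vartheta_a:=(\xi_a,\eta_a+\rho_a)$ for $a\in N$ and $\vartheta_z:=(\xi,\rho)$. For $S\subseteq N$,
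\[
H_\vartheta(S)=H_\xi(S)+|S|\log k,\qquad H_\vartheta(Sz)=H_\eta(S)+H_\vartheta(z).
\]
So the structure of $\vartheta$ determines those of $\xi$ and $\eta$.
\end{proof}

\section{Conclusions: what remains open}

Short imsets characterize the faces of the supermodular cone and their inclusions, and they have the least possible length up to a constant factor. The logarithms of the numbers of faces, of extreme rays and of discrete independence structures are each asymptotic to a positive constant times $2^n$. A change of sign transfers the results on faces and rays to the submodular cone.

We have not determined these three constants. In particular, we do not know where the constant for extreme rays lies in the interval $[2,3]$, or whether it is smaller than the constant for faces. The gap has a visible source. The upper bound uses that an elementary imset has four non-zero entries, whereas the free slices in our construction are constrained by inequalities with only two. The lower bounds in Theorem~\ref{thm.count} are asymptotic. The construction needs very large $n$, and it gives no information about $t_6$.

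\appendix
\section{Facts from polyhedral geometry}\label{sec.app}

We use the following standard facts; see \cite{Sch86,Zie95}. In (P1)--(P3), $\mathsf C$ is a cone given by finitely many inequalities $\langle x,y_i\rangle\ge0$.
\begin{itemize}
\item[(P1)] The smallest face containing $x\in\mathsf C$ is obtained by turning the inequalities tight at $x$ into equations. Its codimension is the rank of the corresponding vectors $y_i$. Every non-empty face arises in this way.
\item[(P2)] Every $x\in\mathsf C$ is the sum of a vector of the linearity space and finitely many vectors that are extreme modulo this space. All the summands lie in the face generated by $x$.
\item[(P3)] (Farkas) A vector that has a non-negative scalar product with all of $\mathsf C$ is a conic combination of the $y_i$.
\item[(P4)] The normal cone of a non-empty face of a full-dimensional polytope is generated by the normals of the inequalities tight on that face. The relative interiors of these cones partition the dual space.
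\item[(P5)] (Balinski) The graph of a polytope of dimension at least $2$ is $2$-connected.
\item[(P6)] A maximum flow problem with integer capacities has an integer optimal solution.
\end{itemize}

\end{document}
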